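\documentclass[a4paper]{amsart}

\usepackage[all]{xy}

\newcommand{\tk}{\otimes_k}
\newcommand{\tl}{\otimes_\Lambda}
\newcommand{\ts}{\otimes_\Sigma}
\newcommand{\dtl}{\otimes^{\mathbf{L}}_\Lambda}
\newcommand{\dts}{\otimes^{\mathbf{L}}_\Sigma}
\newcommand{\op}[1]{#1^{\operatorname{op}}}
\newcommand{\e}[1]{#1^{\operatorname{e}}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Fg}{\textup{\textbf{(Fg)}}}
\newcommand{\Db}{\mathsf{D}^\mathsf{b}}
\newcommand{\extring}[2]{\mathcal{E}^{*}_{#1}(#2)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Singular invariance of the (Fg) condition]
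{A short proof of the singular invariance of the (Fg) condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Skarts\ae{}terhagen's theorem that, for
finite-dimensional Gorenstein algebras over an arbitrary field, the
\Fg{} condition is invariant under singular equivalence of Morita type
with level.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

We work over a field $k$, on which no assumptions are made.

The Hochschild cohomology ring $\HH^*(\Lambda)$ of a
finite-dimensional algebra $\Lambda$ acts on the extension groups of
its modules.  Snashall and Solberg~\cite{ss} used this action to
attach a support variety to each module.  These varieties behave well
when $\HH^*(\Lambda)$ is Noetherian and the extension groups are
finitely generated over it~\cite{ehsst}, a requirement known as the
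\Fg{} condition.

Several ways of passing from one algebra to another are known to
preserve this condition.  Idempotent reductions are treated
in~\cite{pss}, derived equivalences in~\cite{kps}, and separable
equivalences in~\cite{linckelmann} and~\cite{bergh}.  This paper is
about the singular equivalences of Morita type with level defined by
Wang~\cite{wang}.  Skarts\ae{}terhagen~\cite[Theorem~7.3]{sk} proved
that if two finite-dimensional Gorenstein algebras $\Lambda$
and~$\Sigma$ are related by such an equivalence, then \Fg{} holds for
both or for neither.  Our purpose is to give a simpler proof of this
statement, which appears below as Theorem~\ref{thm:main}.

The proof in~\cite{sk} makes two separate comparisons.  Extension
groups of modules are compared through the singularity categories,
using Buchweitz's theorem, cotilting theory and stable categories of
maximal Cohen--Macaulay modules.  Hochschild cohomology rings are
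compared using rotations of extensions and a sign computation with
$3 \times 3$ splices.  A transfer result from~\cite{pss} then
completes the argument.  We know of no other proof of the full
statement.  The second comparison can also be approached through
Tate--Hochschild cohomology~\cite{wang-tate}.  Bergh's
theorem~\cite{bergh} applies to stable equivalences of Morita type
with no Gorenstein hypothesis, but it does not treat positive levels,
and it imposes a separability condition on the algebras modulo their
radicals.

Here we make only one comparison.  Let $N$ be the $\Sigma$--$\Lambda$
bimodule defining the equivalence.  We show that tensoring with $N$ is
bijective on self-extensions of high degree, not only for modules but
also for bimodules that are projective over an auxiliary Gorenstein
algebra $\Gamma$ acting on the other side.  This follows from the
naturality of a single morphism in the derived category.  The three
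choices $\Gamma = k$, $\Lambda$, $\Sigma$ then give everything we
need.  In particular, both Hochschild cohomology rings agree in high
degrees with the middle term of
\begin{equation}
\label{eq:zigzag}
\HH^*(\Lambda)
\xrightarrow{\;N \tl -\;}
\Ext^*_{\Sigma \tk \op\Lambda}(N,N)
\xleftarrow{\;- \ts N\;}
\HH^*(\Sigma),
\end{equation}
and compatibility with the actions on modules is just associativity of
the tensor product.  None of the tools listed above is used.  Apart
from basic homological algebra, we quote only standard facts about the
action of $\HH^*$ for a single algebra.

Several of the ideas have earlier sources.  The
diagram~\eqref{eq:zigzag} underlies Keller's approach to derived
invariance~\cite{keller}, and Chen, Li and Wang~\cite{clw} use its
analogue for singular Hochschild cohomology.
Lemma~\ref{lem:tensor-syzygy} extends \cite[Lemma~6.2]{sk}, with a
different proof, and composing the tensor functors in order to apply
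such a lemma is an idea from \cite[Theorem~6.3]{sk}.  Passing the
Noetherian property through an intermediate extension ring is also the
method of \cite{linckelmann} and~\cite{bergh}.
Lemma~\ref{lem:noetherian} is an easy descent statement of
Eakin--Nagata type, which takes the place of
\cite[Proposition~6.3]{pss}.

The paper has three further sections.

Section~\ref{sec:semtl} gives the definition of the equivalences and
turns the syzygy condition in it into a triangle.

Section~\ref{sec:ext} uses this triangle to prove the comparison of
extension rings.

Section~\ref{sec:fg} recalls the \Fg{} condition and deduces the
theorem.

\section{Singular equivalences with level}
\label{sec:semtl}

This section fixes notation and extracts the one consequence of Wang's
definition that we need.

The letters $\Lambda$, $\Sigma$, $\Gamma$ and $R$ denote
finite-dimensional $k$-algebras.  Modules over them are finitely
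generated, and are left modules unless we say otherwise.  A
$\Lambda$--$\Gamma$ bimodule is a module over $\Lambda \tk \op\Gamma$,
and $\e\Lambda = \Lambda \tk \op\Lambda$.  An object of the bounded
derived category $\Db(\fmod R)$ is \emph{perfect} if it is isomorphic
to a bounded complex of projective modules.

\begin{defn}
Let $l \ge 0$.  A $\Lambda$--$\Sigma$ bimodule $M$ and a
$\Sigma$--$\Lambda$ bimodule $N$ induce a \emph{singular equivalence
of Morita type with level~$l$} if each of them is projective as a left
module and as a right module, and there are isomorphisms
\[
M \ts N \cong \Omega^l_{\e\Lambda}(\Lambda)
\qquad\text{and}\qquad
N \tl M \cong \Omega^l_{\e\Sigma}(\Sigma)
\]
in the stable module categories of $\e\Lambda$ and $\e\Sigma$,
respectively.
\end{defn}

The bimodules $M \ts N$ and $N \tl M$ are again projective on each
side.  The following lemma applies to both of them.

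\begin{lem}
\label{lem:triangle}
Let $T$ be a $\e\Lambda$-module which is stably isomorphic to
$\Omega^l_{\e\Lambda}(\Lambda)$.  Then there is a triangle
\[
P \to \Lambda \xrightarrow{\theta} T[l] \to P[1]
\]
in $\Db(\fmod \e\Lambda)$ with $P$ perfect.
\end{lem}
\begin{proof}
Write $K = \Omega^l_{\e\Lambda}(\Lambda)$.  The truncated projective
resolution $K \to P_{l-1} \to \cdots \to P_0$ is quasi-isomorphic
to~$\Lambda$.  Its projection onto $K[l]$ has a bounded complex of
projectives as kernel, so it gives a morphism $\Lambda \to K[l]$ with
perfect cone.  (For $l = 0$ this is the identity.)  Stably isomorphic
modules differ only by projective summands, so $K \cong U \oplus P'$
and $T \cong U \oplus P''$ with $P'$ and $P''$ projective.  Hence the
map $K \to U \to T$ also has perfect cone.  By the octahedral axiom, so
does the composite $\theta \colon \Lambda \to K[l] \to T[l]$.
\end{proof}

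\section{Isomorphisms between extension rings}
\label{sec:ext}

We now bring in the Gorenstein hypothesis and prove that tensoring
with $N$ changes extension rings in only finitely many degrees
(Proposition~\ref{prop:ext-iso}).

For an $R$-module $X$, we write
\[
\extring{R}{X} = \bigoplus_{n \ge 0} \Ext_R^n(X,X)
= \bigoplus_{n \ge 0} \Hom_{\Db(\fmod R)}(X, X[n])
\]
for its extension ring.  A homomorphism between such rings is
\emph{eventually bijective} if it is bijective in all sufficiently
high degrees.  Its kernel and cokernel are then finite-dimensional,
because $\extring{R}{X}$ is finite-dimensional in each degree.

\begin{defn}
An algebra is \emph{Gorenstein} if its left and right regular modules
both have finite injective dimension.
\end{defn}

This property enters only through the following well-known lemma.

\begin{lem}
\label{lem:vanishing}
Let $\Lambda$ and $\Gamma$ be Gorenstein, and let
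$R = \Lambda \tk \op\Gamma$.  If $Q$ and $Z$ are objects of
$\Db(\fmod R)$ and $Q$ is perfect, then
\[
\Hom(Q, Z[n]) = 0 = \Hom(Z, Q[n])
\qquad\text{for } n \gg 0.
\]
\end{lem}
\begin{proof}
The first equality holds because $Q$ is isomorphic to a bounded complex
of projectives.  For the second, write $D = \Hom_k(-,k)$.  Since
$D\Lambda \tk D\Gamma \cong DR$, the tensor product over $k$ of finite
injective resolutions of ${}_\Lambda\Lambda$ and $\Gamma_\Gamma$ is a
finite injective resolution of~${}_R R$.  Therefore $Q$ is also
isomorphic to a bounded complex of injectives.
\end{proof}

We first treat tensoring with a syzygy of the algebra.

\begin{lem}
\label{lem:tensor-syzygy}
Let $\Lambda$, $\Gamma$ and $R$ be as in Lemma~\ref{lem:vanishing},
and let $T$ be as in Lemma~\ref{lem:triangle}.  If $X$ is a
$\Lambda$--$\Gamma$ bimodule which is projective as a right
$\Gamma$-module, then
\[
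T \tl - \colon \extring{R}{X} \to \extring{R}{T \tl X}
\]
is eventually bijective.
\end{lem}
\begin{proof}
Like every syzygy of $\Lambda$, the bimodule $T$ is projective as a
right $\Lambda$-module.  Thus $F = T[l] \tl -$ is an endofunctor of
$\Db(\fmod R)$, and it suffices to show that $F$ is bijective on
$\Hom(X,Y)$, where $Y = X[n]$ and $n \gg 0$.

The morphism $\theta$ of Lemma~\ref{lem:triangle} induces a natural
transformation from the identity functor to~$F$.  Its components at
$X$ and $Y$ lie in triangles
\[
Q \to X \xrightarrow{\theta_X} FX \to Q[1]
\qquad\text{and}\qquad
Q[n] \to Y \xrightarrow{\theta_Y} FY \to Q[n+1],
\]
where $Q = P \dtl X$.  The complex $Q$ is perfect, since $P$ is
perfect and $\e\Lambda \tl X \cong \Lambda \tk X$ is a projective
$R$-module.  The triangles give exact sequences
\begin{gather*}
\Hom(X,Q[n]) \to \Hom(X,Y) \xrightarrow{u} \Hom(X,FY)
  \to \Hom(X,Q[n+1]), \\
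\Hom(Q[1],FY) \to \Hom(FX,FY) \xrightarrow{v} \Hom(X,FY)
  \to \Hom(Q,FY),
\end{gather*}
where $u(f) = \theta_Y \circ f$ and $v(g) = g \circ \theta_X$.  As
$FY \cong (FX)[n]$, all four outer terms vanish for $n \gg 0$ by
Lemma~\ref{lem:vanishing}, and then $u$ and $v$ are bijective.
Naturality says that $F(f) \circ \theta_X = \theta_Y \circ f$.  Hence
$F$ acts on $\Hom(X,Y)$ as the bijection $v^{-1}u$.
\end{proof}

The corresponding statement for $N$ is a formal consequence.

\begin{prop}
\label{prop:ext-iso}
Let $\Lambda$, $\Sigma$ and $\Gamma$ be Gorenstein, and let
${}_\Lambda M_\Sigma$ and ${}_\Sigma N_\Lambda$ induce a singular
equivalence of Morita type with level.  Then the following maps are
eventually bijective.
\begin{enumerate}
\item $N \tl - \colon \extring{\Lambda \tk \op\Gamma}{X} \to
\extring{\Sigma \tk \op\Gamma}{N \tl X}$, for each $\Lambda$--$\Gamma$
bimodule $X$ which is projective as a right $\Gamma$-module.
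\item $- \ts N \colon \extring{\Gamma \tk \op\Sigma}{X} \to
\extring{\Gamma \tk \op\Lambda}{X \ts N}$, for each $\Gamma$--$\Sigma$
bimodule $X$ which is projective as a left $\Gamma$-module.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), we omit the tensor signs and the names of the algebras.
Tensoring successively with $N$, $M$ and $N$ gives maps
\[
\extring{}{X} \xrightarrow{f}
\extring{}{NX} \xrightarrow{g}
\extring{}{MNX} \xrightarrow{h}
\extring{}{NMNX}.
\]
Since $N$ is projective over $\Lambda$, the right $\Gamma$-module $NX$
is a summand of a finite sum of copies of $X$, and so is projective.
We can therefore apply Lemma~\ref{lem:tensor-syzygy} to $X$ with
$T = M \ts N$, and over $\Sigma$ to $NX$ with $T = N \tl M$.  It shows
that $gf$ and $hg$ are bijective in all high degrees.  In these degrees
$g$ is both surjective and injective, so $f$ is bijective.

The same two bimodules induce a singular equivalence of Morita type
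with level between $\op\Sigma$ and $\op\Lambda$.  Part~(2) is part~(1)
for the algebras $\op\Sigma$, $\op\Lambda$ and~$\op\Gamma$.
\end{proof}

\section{Finite generation}
\label{sec:fg}

In this section we define the \Fg{} condition, prove a lemma on
Noetherian modules, and deduce the main theorem.

The \emph{Hochschild cohomology ring} of $\Lambda$ is
$\HH^*(\Lambda) = \extring{\e\Lambda}{\Lambda}$.  Each
$\Lambda$-module $A$ determines a homomorphism of graded algebras
\[
\varphi_A = - \dtl A \colon \HH^*(\Lambda) \to \extring{\Lambda}{A},
\]
which makes $\extring{\Lambda}{A}$ a module over $\HH^*(\Lambda)$.  The
ring $\HH^*(\Lambda)$ is graded commutative, and its left and right
actions agree up to sign \cite[Theorem~1.1 and Corollary~1.3]{ss}.
The choice of side is therefore immaterial, and we use left modules.

\begin{defn}
The algebra $\Lambda$ satisfies \Fg{} if $\HH^*(\Lambda)$ is a
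Noetherian ring and $\extring{\Lambda}{\Lambda/\rad\Lambda}$ is a
finitely generated module over it.
\end{defn}

A standard induction on the lengths of the two arguments of $\Ext$
shows that $\Lambda/\rad\Lambda$ may be replaced by any module.

\begin{prop}[{\cite[Theorem~2.7]{pss}}]
\label{prop:all-modules}
If $\Sigma$ satisfies \Fg{}, then $\extring{\Sigma}{B}$ is finitely
generated over $\HH^*(\Sigma)$ for each $\Sigma$-module~$B$.
\end{prop}

The next lemma lets us ignore finitely many degrees.  It requires no
commutativity.

\begin{lem}
\label{lem:noetherian}
Let $\alpha \colon H \to E$ be a homomorphism of nonnegatively graded
$k$-algebras, where $E$ is finite-dimensional in each degree.  If
$\alpha$ is surjective in all sufficiently high degrees, then every
Noetherian $E$-module is Noetherian as an $H$-module.
\end{lem}
\begin{proof}
Choose $d$ such that the ideal $I = E^{>d}$ lies in $\alpha(H)$.  Then
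$E/I$ is finite-dimensional, so $E$ is a finitely generated $H$-module.
Let $U$ be an $H$-submodule of a Noetherian $E$-module.  We have
\[
IU \subseteq U \subseteq EU,
\]
and the outer terms are $E$-submodules, hence finitely generated
over~$E$.  It follows that $IU$ is finitely generated over~$H$.  It
also follows that $EU/IU$ is finitely generated over $E/I$, so its
subspace $U/IU$ is finite-dimensional.  Thus $U$ is finitely generated
over~$H$.
\end{proof}

We can now prove Skarts\ae{}terhagen's theorem.

\begin{thm}
\label{thm:main}
Let $k$ be any field, and suppose that there is a singular equivalence
of Morita type with level between the finite-dimensional Gorenstein
$k$-algebras $\Lambda$ and~$\Sigma$.  Then \Fg{} holds for $\Lambda$
if and only if it holds for~$\Sigma$.
\end{thm}
\begin{proof}
By symmetry, we may assume \Fg{} for $\Sigma$ and prove it
for~$\Lambda$.  Let ${}_\Lambda M_\Sigma$ and ${}_\Sigma N_\Lambda$
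induce the equivalence, and set
\[
A = \Lambda/\rad\Lambda, \qquad
B = N \tl A, \qquad
E = \extring{\Sigma \tk \op\Lambda}{N}, \qquad
W = \extring{\Sigma}{B}.
\]
Since $N$ is projective over $\Lambda$, we have $N \dtl A = B$.  We
obtain the following diagram of graded algebras.
\[
\xymatrix@C=6.5em@R=3em{
\HH^*(\Lambda) \ar[r]^-{\alpha \,=\, N \tl -} \ar[d]_{\varphi_A}
& E \ar[d]^{- \dtl A}
& \HH^*(\Sigma) \ar[l]_-{\beta \,=\, - \ts N} \ar[d]^{\varphi_B}
\\
\extring{\Lambda}{A} \ar[r]^-{\gamma \,=\, N \tl -}
& W \ar@{=}[r]
& W
}
\]
The squares commute by the associativity isomorphisms
\[
(N \tl -) \dtl A \cong N \tl (- \dtl A)
\qquad\text{and}\qquad
(- \ts N) \dtl A \cong - \dts B.
\]
The maps $\alpha$, $\beta$ and $\gamma$ are eventually bijective by
Proposition~\ref{prop:ext-iso}.  For $\alpha$, use part~(1) with
$X = \Gamma = \Lambda$.  For $\beta$, use part~(2) with
$X = \Gamma = \Sigma$.  For $\gamma$, use part~(1) with $X = A$ and
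$\Gamma = k$.

We now follow the diagram from right to left.  Both $E$ and $W$ are
finitely generated over the Noetherian ring $\HH^*(\Sigma)$: the first
because $\beta$ has finite-dimensional cokernel, and the second by
Proposition~\ref{prop:all-modules}.  The action of $\HH^*(\Sigma)$ on
each of them factors through $\beta$, so their $E$-submodules are
$\HH^*(\Sigma)$-submodules.  Hence $E$ and $W$ are Noetherian
$E$-modules.  By Lemma~\ref{lem:noetherian}, they are also Noetherian
as modules over $\HH^*(\Lambda)$, acting through~$\alpha$.

Finally, $\alpha$ and $\gamma$ are $\HH^*(\Lambda)$-linear maps into
these Noetherian modules, and their kernels are finite-dimensional.
Therefore $\HH^*(\Lambda)$ and $\extring{\Lambda}{A}$ are Noetherian
$\HH^*(\Lambda)$-modules, which is \Fg{} for~$\Lambda$.
\end{proof}

We close with a by-product of the proof and a comment on the
hypothesis.

\begin{rem}
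For $d \gg 0$, the map $\beta^{-1}\alpha$ is a multiplicative
isomorphism $\HH^{>d}(\Lambda) \cong \HH^{>d}(\Sigma)$.  This recovers
\cite[Theorem~6.3~(1)]{sk}.  Unlike~\cite{sk}, we have not kept track
of an explicit value of~$d$, since Theorem~\ref{thm:main} does not
need one.
\end{rem}

\begin{rem}
The Gorenstein hypothesis was used only for the vanishing of
$\Hom(Z,Q[n])$ in Lemma~\ref{lem:vanishing}.  It cannot be omitted: by
\cite[Example~7.4]{sk}, the algebra $k[x]/(x^2)$, which satisfies
\Fg{}, is singularly equivalent of Morita type with level~$1$ to an
algebra which does not.
\end{rem}

\end{document}
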